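\documentclass[10pt,conference]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb}

\newcommand{\complex}{\mathbb{C}}
\newcommand{\cints}{\mathbb{Z}[i]}
\newcommand{\bfZero}{\mathbf{0}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfsh}{\hat{\mathbf{s}}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfyb}{\bar{\mathbf{y}}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfRt}{\tilde{\mathbf{R}}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfX}{\mathbf{X}}
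\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfDelta}{\mathbf{\Delta}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\Xset}{\mathcal{X}}
\newcommand{\nout}{\overline{\mathcal{O}}_{\epsilon}}
\newcommand{\nt}{n_{\mathrm T}}
\newcommand{\nr}{n_{\mathrm R}}
\newcommand{\hr}{^{\dagger}}
\newcommand{\fro}{{\mathrm F}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\dotleq}{\mathrel{\dot{\leq}}}
\newcommand{\dotgeq}{\mathrel{\dot{\geq}}}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\mat}{Mat}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof that LR-aided MMSE lattice decoding is DMT optimal for approximately universal codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jald\'en and Elia showed that an approximately universal lattice space-time code remains optimal in the diversity multiplexing tradeoff (DMT), under any fading law, when maximum likelihood decoding is replaced by MMSE regularized lattice decoding or by lattice reduction (LR) aided MMSE decoding. The existing proofs rest on a water-filling analysis of the worst channel, and they treat separately the lattice points inside and outside an enlarged constellation. We give a short, self-contained proof that needs neither step. An elementary matrix inequality shows that a short vector in the regularized lattice forces the channel into outage, and an error of either decoder produces such a vector unless the noise is atypically large. The proof covers all channel and lattice dimensions, and it uses approximate universality at only one positive multiplexing gain.
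\end{abstract}

\section{Introduction}

Approximately universal space-time (ST) codes \cite{TV:06} attain the diversity multiplexing tradeoff (DMT) \cite{ZT:03} of the MIMO channel for every fading law, and explicit lattice codes of this kind exist for any number of antennas \cite{EKP:06}. The guarantee refers to maximum likelihood (ML) decoding, which is expensive. That it survives the use of a lattice reduction (LR) aided linear receiver is a basic fact about these codes, and the purpose of this paper is to derive that fact by a direct argument.

\subsection{Related work}

Lattice decoding that simply disregards the constellation boundary can lose diversity \cite{TK:10}. El Gamal, Caire and Damen \cite{ECD:04} showed, for random lattice codes, that MMSE pre-processing repairs the loss. Jald\'en and Elia \cite{JE:09} proved the same for all approximately universal lattice codes, and extended it to the LR-aided MMSE decoder \cite{YW:02,WBK:04}.

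Their proof has three layers. It first imports from \cite{TV:06} a bound on the distance between received codewords, which is obtained by finding the worst alignment of the singular vectors \cite{KW:03} and then solving a water-filling problem. It next transfers this bound to an enlarged constellation, of multiplexing gain $r+\zeta$. Finally, it bounds the decoding metric separately inside and outside that constellation, and balances the two bounds against the noise.

The journal version \cite{JE:10} shows that regularized decoding matches the ML diversity of any lattice design. Luzzi, Stehl\'e and Ling \cite{LSL:13} give a compact form of that argument, which applies to all bounded distance decoders. These results are broader than the one considered here. Both proofs, however, keep the enlarged constellation and the two cases, add a lower bound on the ML error probability, and still need \cite{TV:06} to pass from the code design criterion to the outage curve.

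For special algebraic lattices more direct bounds are known. Ordentlich and Erez \cite{OE:15} bound the effective SNR of integer-forcing for perfect codes, by way of the worst-case minimum distances of constellations of all sizes. Closest in spirit to our argument is the work of Luzzi, Ling and Vehkalahti \cite{LLV:16,LVL:18}, who apply the arithmetic-geometric mean inequality directly to the MMSE pre-processed lattice. These arguments assume a norm or determinant that is bounded away from zero on the whole lattice. The hypothesis of \cite{JE:09} concerns only finite constellations, involves only the $\min(\nt,\nr)$ smallest eigenvalues, and allows sub-polynomial losses.

\subsection{Contributions of present work}

We reprove both theorems of \cite{JE:09}, with the three layers replaced by two observations. The first is that the regularized length of a lattice vector is essentially the trace of a positive semidefinite matrix, and such a matrix is at most its trace times the identity. This yields the required eigenvalue bound with no optimization over channels (Lemma~\ref{lm:trace}). The second is that every lattice vector is a codeword of the same scheme at a suitable SNR, so that no vector has to be treated as lying outside the constellation (Corollary~\ref{co:short}).

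The remaining steps are known, and are written out for completeness. They are the augmented channel matrix \cite{WBK:04}, the reduction of decoding errors to short vectors \cite{JE:09,LSL:13}, and the analysis of rounding in a reduced basis \cite{Bab:86,TMK:07}. The only outside tools are the monotonicity of Hermitian eigenvalues, Cramer's rule and Hadamard's inequality \cite{HJ:13}.

\section{System model and space-time coding}

The channel is $\bfY=\bfH\bfX+\bfW$. Here $\bfH\in\complex^{\nr\times\nt}$ is known to the receiver, $\bfX\in\complex^{\nt\times T}$ with $T\geq\nt$ is a codeword satisfying $\|\bfX\|_\fro^2\leq\rho T$, and $\bfW$ has i.i.d.\ $\mathcal{N}_{\complex}(0,1)$ entries independent of $(\bfH,\bfX)$. We put $n\triangleq\min(\nt,\nr)$ and
$$
J(\bfH)\triangleq\det(\bfI+\rho\bfH\bfH\hr)=\det(\bfI+\rho\bfH\hr\bfH)\,.
$$
We write $f\dotleq g$ if $f\leq\rho^{o(1)}g$ as $\rho\to\infty$, and $f\doteq g$ if this holds in both directions. The $o(1)$ term never depends on $\bfH$ or on the lattice vector under consideration. Decay faster than every power of $\rho$ is denoted by $f\doteq\rho^{-\infty}$.

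\subsection{The diversity multiplexing tradeoff}

A family of codes $\Xset$ indexed by $\rho$ has multiplexing gain $r$ if $|\Xset|\doteq\rho^{rT}$, and diversity gain $d$ under a given decoder if the error probability is $\doteq\rho^{-d}$. DMT optimality means that $d$ attains the outage bound $\dout(r)$ of \cite{ZT:03}, defined by $\Prob(J(\bfH)\leq\rho^r)\doteq\rho^{-\dout(r)}$. Let
$$
\nout\triangleq\{\bfH \,|\, J(\bfH)>\rho^{r+\epsilon}\}\,.
$$
For each of the two decoders we shall prove that
\begin{equation}\label{eq:goal}
\sup_{\bfH\in\nout,\ \bfX\in\Xset}\Prob(\text{error}\,|\,\bfH,\bfX)\doteq\rho^{-\infty}
\quad\text{for all }\epsilon>0\,.
\end{equation}
This statement does not involve the fading law. Under any law it bounds the error probability by $\Prob(\bfH\notin\nout)$ plus a negligible term, so that $d\geq\dout(r+\epsilon)$ for all $\epsilon>0$. Letting $\epsilon\to0$ gives DMT optimality for all fading statistics, in exactly the sense of \cite{JE:09,TV:06}.\footnote{In this last step the outage curve is taken to be right continuous. The convention is implicit in \cite{JE:09,TV:06} and is made explicit in \cite{JE:10}. It plays no part in the proof of \eqref{eq:goal}.}

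\subsection{Approximately universal lattice space-time codes}

Fix a generator matrix $\bfG\in\complex^{\nt T\times\kappa}$ that does not depend on $\rho$ or $r$ and is one-to-one on $\cints^\kappa$. For $r\geq0$ let
$$
m\triangleq\kappa/T\,,\qquad \alpha\triangleq\rho^{-r/m}=\rho^{-rT/\kappa}\,.
$$
The lattice code of multiplexing gain $r$ at SNR $\rho$ consists of the matrices $\bfX=\theta\mat(\bfG\bfs)$, $\bfs\in\Sset_r$, where $\mat$ is the inverse of column-wise vectorization and
\begin{equation}\label{eq:code}
\Sset_r\triangleq\{\bfs\in\cints^\kappa \,|\, \|\bfs\|^2\leq\rho^{r/m}\}\,,\quad
\theta^2\doteq\rho^{1-r/m}=\rho\alpha\,.
\end{equation}
The scale $\theta$ is set by the power constraint. With $\bfy=\vect(\bfY)$ and $\bfw=\vect(\bfW)$ the channel becomes
$$
\bfy=\bfF\bfs+\bfw\,,\qquad\bfF\triangleq\theta(\bfI_T\otimes\bfH)\bfG\,.
$$

Let $\mu_1\leq\mu_2\leq\cdots$ denote the eigenvalues of a Hermitian matrix, and for $\bfC\in\complex^{\nt\times T}$ let
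$$
D(\bfC)\triangleq\prod_{k=1}^n\mu_k(\bfC\bfC\hr)\,.
$$
As in \cite{JE:09}, we work with the criterion of \cite{TV:06}: the code is \emph{approximately universal} at gain $r$ if its nonzero codeword differences $\bfDelta$ satisfy
\begin{equation}\label{eq:au}
D(\bfDelta)\dotgeq\rho^{n-r}\,.
\end{equation}
In \cite{JE:09} this is required for all gains in a neighborhood of the operating gain $r$. We require it only for some gain $r_0>0$, which is a weaker assumption.

\vspace{3pt}
\begin{lemma}\label{lm:trace}
For all $\rho>0$, $\bfH\in\complex^{\nr\times\nt}$ and $\bfC\in\complex^{\nt\times T}$,
$$
J(\bfH)\,D(\bfC)\leq\big(\|\bfC\|_\fro^2+\rho\|\bfH\bfC\|_\fro^2\big)^n\,.
$$
\end{lemma}
\vspace{3pt}

\noindent\emph{Proof:} Let $\bfA=\bfI+\rho\bfH\hr\bfH$. The sum in parentheses is the trace $\tau$ of the positive semidefinite matrix $\bfA^{1/2}\bfC\bfC\hr\bfA^{1/2}$. This matrix is therefore $\preceq\tau\bfI$, that is,
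$$
\bfC\bfC\hr\preceq\tau\bfA^{-1}\,.
$$
Hence $\mu_k(\bfC\bfC\hr)\leq\tau\mu_k(\bfA^{-1})$ for every $k$. The eigenvalues of $\bfA^{-1}$ lie in $(0,1]$, and at most $\operatorname{rank}\bfH\leq n$ of them differ from $1$. The $n$ smallest thus have product $\det\bfA^{-1}=1/J(\bfH)$, and multiplying over $k\leq n$ gives the claim. \hfill$\square$

\vspace{3pt}
\begin{corollary}\label{co:short}
Let the code be approximately universal at some gain $r_0>0$, and let it be operated at gain $r\geq0$. If $0<\delta<\epsilon/m$ and $\rho$ is large enough, then
$$
\|\bfF\bfc\|^2+\alpha\|\bfc\|^2>\rho^\delta
$$
for all $\bfH\in\nout$ and all nonzero $\bfc\in\cints^\kappa$.
\end{corollary}
\vspace{3pt}

\noindent\emph{Proof:} Put $L=\rho^\delta/\alpha$. Suppose that $\|\bfF\bfc\|^2+\alpha\|\bfc\|^2\leq\alpha L$ for some $\bfH$ and some nonzero $\bfc\in\cints^\kappa$, and let $\bfC=\mat(\bfG\bfc)$. Then $\|\bfc\|^2\leq L$ and $\theta^2\|\bfH\bfC\|_\fro^2=\|\bfF\bfc\|^2\leq\alpha L$, so
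\begin{equation}\label{eq:upper}
\|\bfC\|_\fro^2+\rho\|\bfH\bfC\|_\fro^2\leq\big(\|\bfG\|_\fro^2+\rho\alpha/\theta^2\big)L\doteq L\,.
\end{equation}
Now consider the code of gain $r_0$ at SNR $\rho_0=L^{m/r_0}$, which is a fixed positive power of $\rho$. By \eqref{eq:code}, its scale satisfies $\theta_0^2\doteq\rho_0/L$ and its constellation is given by $\|\bfs\|^2\leq L$. This constellation contains $\bfc$ and $\bfZero$. So $\theta_0\bfC$ is a nonzero codeword difference, and \eqref{eq:au} gives
\begin{equation}\label{eq:lower}
D(\bfC)\dotgeq\theta_0^{-2n}\rho_0^{\,n-r_0}\doteq L^{n-m}\,.
\end{equation}
Inserting \eqref{eq:upper} and \eqref{eq:lower} in Lemma~\ref{lm:trace} yields $J(\bfH)\dotleq L^m=\rho^{r+m\delta}$. Since $m\delta<\epsilon$, this excludes $\bfH\in\nout$ once $\rho$ exceeds a threshold independent of $\bfH$ and $\bfc$. \hfill$\square$
\vspace{3pt}

An inequality like that of Lemma~\ref{lm:trace} is what the water-filling computation in \cite{TV:06} produces, and the lemma contains the bound that \cite{JE:09} takes from there. Indeed, a nonzero codeword difference has $\|\bfDelta\|_\fro^2\leq4\rho T$, so \eqref{eq:au} gives $4T+\|\bfH\bfDelta\|_\fro^2\dotgeq\rho^{\epsilon/n}$ on $\nout$. That deduction discards the term $\|\bfC\|_\fro^2$ by means of the power constraint, which confines the result to a constellation. We keep the term, since the regularized metric pays for it. The idea of reading \eqref{eq:au} as a property of the lattice, as in \eqref{eq:lower}, also appears in \cite{Veh:13}.

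\section{Regularized lattice decoding}

The MMSE regularized lattice decoder of \cite{JE:09} outputs
\begin{equation}\label{eq:reg}
\bfsh_\alpha=\arg\min_{\bfsh\in\cints^\kappa}\|\bfy-\bfF\bfsh\|^2+\alpha\|\bfsh\|^2\,,
\end{equation}
with ties broken arbitrarily. For the transmitted vector $\bfs\in\Sset_r$, define
$$
\bfB\triangleq\begin{bmatrix}\bfF\\ \sqrt{\alpha}\,\bfI\end{bmatrix},\quad
\bfyb\triangleq\begin{bmatrix}\bfy\\ \bfZero\end{bmatrix},\quad
\bfv\triangleq\bfyb-\bfB\bfs=\begin{bmatrix}\bfw\\ -\sqrt{\alpha}\,\bfs\end{bmatrix}.
$$
The metric in \eqref{eq:reg} is then $\|\bfyb-\bfB\bfsh\|^2$, and the quantity bounded in Corollary~\ref{co:short} is $\|\bfB\bfc\|^2$. By \eqref{eq:code} we have $\|\bfv\|^2\leq\|\bfw\|^2+1$. Markov's inequality for $e^{\|\bfw\|^2/2}$, whose mean is $2^{\nr T}$, therefore gives
\begin{equation}\label{eq:tail}
\Prob\big(\|\bfv\|^2>t \,\big|\, \bfH,\bfs\big)\leq2^{\nr T}e^{-(t-1)/2}\,.
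\end{equation}

\vspace{3pt}
\begin{theorem}\label{th:reg}
Let a lattice code be approximately universal at some gain $r_0>0$. Then at every gain $r\geq0$ the decoder \eqref{eq:reg} with $\alpha=\rho^{-rT/\kappa}$ satisfies \eqref{eq:goal}, and is thus DMT optimal for all fading statistics.
\end{theorem}
\vspace{3pt}

\noindent\emph{Proof:} If the decoder errs, then $\bfc=\bfsh_\alpha-\bfs$ is a nonzero vector of $\cints^\kappa$. As $\bfsh_\alpha$ minimizes the metric,
$$
\|\bfB\bfc\|\leq\|\bfyb-\bfB\bfsh_\alpha\|+\|\bfyb-\bfB\bfs\|\leq2\|\bfv\|\,.
$$
For $\bfH\in\nout$ and large $\rho$, Corollary~\ref{co:short} with $\delta=\epsilon/(2m)$ then forces $\|\bfv\|^2>\rho^\delta/4$. Now \eqref{eq:goal} follows from \eqref{eq:tail}. \hfill$\square$
\vspace{3pt}

Only two properties of the constellation were used: it contains the set $\Sset_r$, and $\alpha\|\bfs\|^2$ is bounded on it. The cubic constellations mentioned in \cite{JE:09} are thus covered as well, with $t-2\kappa$ in place of $t-1$ in \eqref{eq:tail}.

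\section{Lattice reduction aided decoding}

The LR-aided MMSE decoder replaces the search in \eqref{eq:reg} by rounding. Take a square matrix $\bfR$ with $\bfR\hr\bfR=\bfF\hr\bfF+\alpha\bfI=\bfB\hr\bfB$, and let $\bfz\triangleq\bfR^{-\dagger}\bfF\hr\bfy$. The LLL algorithm \cite{LLL:82,GLM:09} finds a matrix $\bfU$, invertible over $\cints$, for which the columns $\bfb_1,\dots,\bfb_\kappa$ of $\bfRt\triangleq\bfR\bfU$ form a reduced basis. The decoder outputs
\begin{equation}\label{eq:lr}
\bfsh_{\mathrm{LR}}=\bfU\big\lfloor\bfRt^{-1}\bfz\big\rceil\,,
\end{equation}
where $\lfloor\cdot\rceil$ rounds each entry to a nearest Gaussian integer. We need just one property of a reduced basis, namely
\begin{equation}\label{eq:defect}
\prod_{j=1}^\kappa\|\bfb_j\|\leq K\,|\det\bfRt|
\end{equation}
with a constant $K$ independent of $\bfR$. Its standard derivation is recalled in the appendix.

\vspace{3pt}
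\begin{theorem}\label{th:lr}
Let a lattice code be approximately universal at some gain $r_0>0$. Then at every gain $r\geq0$ the LLL based LR-aided MMSE decoder \eqref{eq:lr} satisfies \eqref{eq:goal}, and is thus DMT optimal for all fading statistics.
\end{theorem}
\vspace{3pt}

\noindent\emph{Proof:} The matrix $\bfQ=\bfB\bfR^{-1}$ has orthonormal columns, and $\bfz=\bfQ\hr\bfyb=\bfR\bfs+\bfQ\hr\bfv$. Hence
$$
\bfRt^{-1}\bfz=\bfU^{-1}\bfs+\bfu\,,\quad\text{where}\quad\bfRt\bfu=\bfQ\hr\bfv\,.
$$
Since $\bfU^{-1}\bfs\in\cints^\kappa$, an error requires $|u_k|\geq1/2$ for some $k$. By Cramer's rule, Hadamard's inequality and \eqref{eq:defect},
$$
\frac12\leq|u_k|\leq\frac{\|\bfQ\hr\bfv\|\prod_{j\neq k}\|\bfb_j\|}{|\det\bfRt|}\leq\frac{K\|\bfv\|}{\|\bfb_k\|}\,.
$$
The $k$th column $\bfc$ of $\bfU$ is therefore a nonzero vector of $\cints^\kappa$ with $\|\bfB\bfc\|=\|\bfb_k\|\leq2K\|\bfv\|$. For $\bfH\in\nout$ and large $\rho$, Corollary~\ref{co:short} with $\delta=\epsilon/(2m)$ forces $\|\bfv\|^2>\rho^\delta/(4K^2)$, and \eqref{eq:goal} again follows from \eqref{eq:tail}. \hfill$\square$

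\section{Conclusion}

Both theorems of \cite{JE:09} follow from two implications. A decoding error yields a nonzero vector of the regularized lattice whose length is at most a constant times that of the augmented noise. A nonzero vector of squared length at most $\rho^\delta$ yields $\det(\bfI+\rho\bfH\bfH\hr)\dotleq\rho^{r+m\delta}$. The second implication comes from the inequality $\bfC\bfC\hr\preceq\tau\bfA^{-1}$ and applies to all lattice vectors alike. Neither a worst-case channel nor an enlarged constellation is needed.

\appendix

\noindent\emph{Proof of \eqref{eq:defect}, following \cite{LLL:82}:} Let $(p_{jk})$ be the upper triangular factor in a QR decomposition of $\bfRt$. By definition \cite{GLM:09}, a complex LLL reduced basis with parameter $\eta\in(\frac12,1)$ satisfies, for $1\leq j<k\leq\kappa$,
$$
|p_{jk}|^2\leq\tfrac12|p_{jj}|^2\,,\qquad
\eta|p_{k-1,k-1}|^2\leq|p_{kk}|^2+|p_{k-1,k}|^2\,.
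$$
Thus $|p_{k-1,k-1}|^2\leq\beta|p_{kk}|^2$ with $\beta=1/(\eta-\frac12)>1$, and
$$
\|\bfb_k\|^2=\sum_{j\leq k}|p_{jk}|^2\leq\sum_{j\leq k}|p_{jj}|^2\leq\kappa\beta^{\kappa}|p_{kk}|^2\,.
$$
Since $|\det\bfRt|=\prod_k|p_{kk}|$, we may take $K=(\kappa\beta^\kappa)^{\kappa/2}$. \hfill$\square$

If the reduction is instead carried out on the equivalent real model, this computation and the proof of Theorem~\ref{th:lr} apply in dimension $2\kappa$, with $\frac14$ replacing $\frac12$ in the reduction conditions and in $\beta$.

\end{document}
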